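\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\res}{\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\br}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
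\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Zero-loci of Brauer group elements without automorphic forms]
{Zero-loci of Brauer group elements on semi-simple groups, without automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loughran, Takloo-Bighash and Tanimoto on the number of rational points of bounded height on an adjoint semi-simple group at which given algebraic Brauer classes vanish. The proof covers every such group and every big line bundle on its wonderful compactification. It needs no theory of automorphic forms, no mixing and no spectral gap. Hecke eigenvalues are treated as arbitrary bounded multiplicative functions, subject to one elementary inequality.
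\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction} \label{sec:intro}

How often does a conic in a given family have a rational point? Serre \cite{Ser90} observed that this is a question about the vanishing of a Brauer class on the parameter space. He proved upper bounds when that space is $\mathbb{P}^n_\QQ$, and asked whether they have the true order of magnitude.

To pose the question in general, take a dense open subset $U$ of a smooth projective variety $X$ over a number field $k$, a height $H$ on $X$, and a finite subgroup $\br \subset \Br U$. The \emph{zero-locus} $U(k)_\br$ consists of the rational points at which every element of $\br$ vanishes, and one seeks the growth of
$$N(U,H,\br,B) = \#\{x \in U(k)_\br : H(x) \leq B\}.$$
Loughran \cite{Lou18} determined it for algebraic classes on anisotropic tori, and Loughran and Smeets \cite{LS16} extended Serre's upper bounds. Sofos \cite{Sof26} has recently answered Serre's original question when the number of variables is large.

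This paper concerns the case of semi-simple groups. For a line bundle $L$ on $X$, let $a(L)$ be the least real number $a$ such that $aL+K_X$ lies in the closed effective cone. Let $b(L)$ be the codimension of the smallest face of this cone which contains $a(L)L+K_X$. Writing $\res_D$ for the residue along a prime divisor $D$, put
$$\Delta_X(L,\br) = \sum_D \left(1 - \frac{1}{|\res_D(\br)|}\right),$$
where $D$ runs over the prime divisors that are a component of no effective $\QQ$-divisor $\QQ$-linearly equivalent to $a(L)L+K_X$. We give a new proof of the following result. It is the main theorem of Loughran, Takloo-Bighash and Tanimoto \cite[Thm.~4.19]{LTT20}, who assume in addition that the metric is smooth.

\begin{theorem} \label{thm:main}
Let $X$ be the wonderful compactification of a non-trivial adjoint semi-simple group $G$ over a number field $k$. Let $H$ be the height attached to a continuous adelic metric on a big line bundle $L$ on $X$. If $\br$ is a finite subgroup of $\Br_1 G = \ker(\Br G \to \Br \overline{G})$ with $G(k)_\br \neq \emptyset$, then there is a constant $c>0$ such that
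$$N(G,H,\br,B) \sim c\, B^{a(L)} \frac{(\log B)^{b(L)-1}}{(\log B)^{\Delta_X(L,\br)}}, \quad \text{as } B \to \infty.$$
\end{theorem}

For instance, let $n$ be even, and order $\PGL_n(\QQ)$ by the Euclidean height on $\mathbb{P}^{n^2-1}$. The theorem shows that the elements whose determinant is a sum of two squares have counting function asymptotic to $cB^{n^2}/\sqrt{\log B}$ (see \cite[Cor.~1.3]{LTT20}).

The proof in \cite{LTT20} builds on that of Manin's conjecture for $X$ by Shalika, Takloo-Bighash and Tschinkel \cite{STT07}, a method since extended to Campana points \cite{CLTT24}. It rests on Langlands' spectral decomposition, estimates of Arthur and M\"uller, and uniform bounds for matrix coefficients, which in rank one come from progress towards the Ramanujan conjecture. It also matches Brauer classes with automorphic characters, using Poitou--Tate duality, the Hasse principle for simply connected groups and a transfer to the quasi-split inner form.

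For $\br=0$, Gorodnik, Maucourant and Oh \cite{GMO08} replaced the spectral decomposition by adelic mixing. Mixing is in turn deduced from bounds for automorphic matrix coefficients, or from the theory of unipotent flows as in \cite{GO11}. The recent preprint \cite{TTT26} treats anticanonical heights on much more general compactifications. Its equidistribution theorem gives only an upper bound for sets of Tamagawa measure zero, such as the zero-locus of a ramified class.

We use none of these tools. The only property of the subgroup $G(k) \subset G(\Adele_k)$ that enters our analysis is that it is a lattice. The point is that Theorem~\ref{thm:main} does not require us to identify the limit of the averaging operators over large height balls. It is enough that a limit exists and has a positivity property. By the spectral theorem for commuting normal operators, existence is a question about mean values of bounded multiplicative functions, where the only obstacle is a function resembling $n^{i\tau}$ with $\tau \neq 0$. We exclude this obstacle locally. The Weyl conjugates of a cocharacter sum to zero, so a normalised Hecke eigenvalue near the unit circle must be near a root of unity of bounded order (Lemma~\ref{lem:spectrum}). Positivity holds because the tail of the resulting Euler product of operators tends to an orthogonal projection fixing the constants. Characters and non-simple groups need no separate treatment.

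Several parts of the argument are borrowed. The volume computation follows \cite{STT07,CLT10,LTT20}. The smoothing which relates lattice points to matrix coefficients is that of \cite{DRS93,EM93,GMO08}, and Gorodnik and Nevo \cite{GN12} showed that a mean ergodic theorem can take the place of mixing in it. Theorem~\ref{thm:mean} is a variant of the theorems of Wirsing \cite{Wir67} and Hal\'asz \cite{Hal68}. We prove it in full, using the ideas of duality and slow variation due to Elliott \cite{Ell97} and Hildebrand \cite{Hil86}. Charamaras \cite{Cha24}, motivated by \cite{BR22}, combined Hal\'asz's theorem with the spectral theorem for finitely generated actions of $(\mathbb{N},\times)$, and his Theorem~A is the closest analogue we know of Proposition~\ref{prop:ergodic}. What appears to be new is the use of Lemma~\ref{lem:spectrum} and of the positivity argument in place of a spectral gap.

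\begin{remark}
For $L=-K_X$, a separate result \cite[Thm.~4.20]{LTT20} expresses $c$ as a Tamagawa volume. We do not recover that formula, nor the analytic continuation of the height zeta function.
\end{remark}

In \S\ref{sec:wonderful} we describe the height on double cosets. In \S\ref{sec:Brauer} we impose the Brauer conditions and compute volumes. The mean value theorem occupies \S\ref{sec:mean}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:main}.

\subsection{Notation and conventions}
At a finite place $v$ of $k$ we write $\OO_v$ for the ring of integers of $k_v$, $\varpi_v$ for a uniformiser and $q_v$ for the size of the residue field. Absolute values satisfy the product formula, with $|\varpi_v|_v = q_v^{-1}$. A continuous adelic metric is a family of continuous $v$-adic metrics, almost all of which come from one integral model. A function is holomorphic on a closed half-plane if it is holomorphic on a neighbourhood of it. Implied constants may depend on the data in Theorem~\ref{thm:main} and on the finite sets of places $S_0$ and $S$ below, but not on $v$.

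\section{Wonderful compactifications} \label{sec:wonderful}

This section collects standard facts about $X$ and its local heights.

\subsection{Geometry}
Let $D_\alpha$, for $\alpha \in \A$, be the irreducible components of $X \setminus G$, and let $k_\alpha$ be the field of constants of $D_\alpha$. We use the following properties of the smooth projective $G\times G$-variety $X$. See \cite{DCP83}, \cite[\S6.1]{BK05} and \cite[\S2]{Bri07}; the statements over $k$ follow by taking Galois invariants.

\begin{itemize}
\item[(W1)] The geometric boundary has strict normal crossings. Given a maximal torus $T$ in a Borel subgroup of $\overline{G}$, identify $T$ with $\Gm^r$ through the simple roots. Then $T \to \overline{G}$ extends to a morphism $\mathbb{A}^r \to \overline{X}$, under which the $r$ geometric boundary divisors pull back to the $r$ coordinate hyperplanes. This matches these divisors canonically with the simple roots.
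\item[(W2)] The $D_\alpha$ form a basis of $\Pic(X)_\QQ$ and generate the effective cone. An invariant volume form on $G$ has divisor $-\sum_\alpha (1+\kappa_\alpha)D_\alpha$. Here $\kappa_\alpha$ is the coefficient, in the sum $2\rho$ of the positive roots, of any simple root matched with a component of $\overline{D}_\alpha$.
\end{itemize}

As $L$ is big, we have $a(L)>0$ and $a(L)L \sim_\QQ \sum_\alpha a_\alpha D_\alpha$ with $a_\alpha \geq 1+\kappa_\alpha$. The set $\A(L)$ of $\alpha$ for which equality holds is non-empty, of size $b(L)$. Put
$$d_\alpha = |\res_{D_\alpha}(\br)|, \qquad m = \sum_{\alpha \in \A(L)} \frac{1}{d_\alpha} > 0.$$
By (W2), the class $a(L)L+K_X-\varepsilon D_\alpha$ is effective for some rational $\varepsilon>0$ precisely when $\alpha \notin \A(L)$. Since $\br$ has no residues inside $G$, it follows that
\begin{equation} \label{eqn:m}
m = b(L) - \Delta_X(L,\br).
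\end{equation}

Translation by a point of $G(k)_\br$ is an automorphism of $X$ preserving each $D_\alpha$. Pulling back $\br$ and the metrised bundle $L$ along it changes neither the counting function nor the exponents. \emph{We assume from now on that $1 \in G(k)_\br$.}

\subsection{Heights}
Choose $n \geq 1$ and a global section $\mathsf{s}$ of $L^{\otimes n}$ whose divisor is supported on the boundary. Define functions on $G(k_v)$ and $G(\Adele_k)$ by
$$h_v = -\frac{a(L)}{n} \log \|\mathsf{s}\|_v, \qquad h(g) = \sum_v h_v(g_v).$$
Thus $h = a(L)\log H$ on $G(k)$. Fix $0<\delta<1/2$ so small that
\begin{equation} \label{eqn:delta}
(1-\delta)a_\alpha - \kappa_\alpha \geq
\begin{cases} 3/4, & \alpha \in \A(L),\\ 1+\delta, & \alpha \notin \A(L).\end{cases}
\end{equation}

\begin{lemma} \label{lem:heights}
Let $v$ be any place of $k$.
\begin{enumerate}
\item The function $h_v$ is bounded below, and $e^{-(1-\delta)h_v}$ is Haar integrable.
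\item As $x,y \to 1$ we have $h_v(x^{-1}gy) - h_v(g) \to 0$, uniformly in $g \in G(k_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\|\mathsf{s}\|_v$ is bounded, since $X(k_v)$ is compact. In a chart on $X(k_v)$ where $D_\alpha$ has equation $y_\alpha$, the measure $e^{-(1-\delta)h_v}\dd g$ has density
$$O\Big(\prod_\alpha |y_\alpha|_v^{(1-\delta)a_\alpha - \kappa_\alpha - 1}\Big)$$
by (W2). This is locally integrable, because the exponents exceed $-1$ and the boundary has geometrically strict normal crossings \cite[\S4.1]{CLT10}.

The divisor of $\mathsf{s}$ is $G \times G$-stable, so the action lifts to $L^{\otimes n}$ and fixes $\mathsf{s}$. The norm of the induced map from the fibre at $g$ to the fibre at $x^{-1}gy$ is a continuous positive function on $G(k_v)^2 \times X(k_v)$, equal to $1$ when $x=y=1$. Part (2) now follows from the compactness of $X(k_v)$.
\end{proof}

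\subsection{Double cosets}
Fix a finite extension of $k$ which splits $G$, and a split maximal torus and Borel subgroup over it. Let $S_0$ be a finite set of places containing the archimedean ones and those which ramify in this extension. We take it so large that $G$ has a reductive model outside $S_0$, that $X$, $L$, $\mathsf{s}$, the group actions and the description (W1) spread out, and that the metrics outside $S_0$ come from this model.

For $v \notin S_0$ put $\K_v = G(\OO_v)$, and normalise Haar measure by $\vol \K_v=1$. The group $G_{\OO_v}$ is quasi-split, so we may choose a maximal torus $T$ inside a Borel subgroup over $\OO_v$. The matching in (W1) for this pair commutes with $\Gal(\overline{k}_v/k_v)$. Hence the Galois orbits of simple roots correspond to the places $w \mid v$ of the various fields $k_\alpha$, and the orbit of $w$ has $\deg w = [k_{\alpha,w}:k_v]$ elements. Let $\lambda_w$ be the sum of the fundamental coweights dual to this orbit. As $G$ is adjoint, the dominant cocharacters of $T$ over $k_v$ are the sums
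$$\lambda = \sum_{\alpha \in \A} \sum_{w \mid v} n_w \lambda_w, \qquad n_w \in \mathbb{Z}_{\geq 0}.$$
The Cartan decomposition \cite[\S3.3.3]{Tit79} states that $G(k_v)$ is the disjoint union of the double cosets $C_\lambda = \K_v \lambda(\varpi_v) \K_v$. Let $\nu$ be the order of the Weyl group of $\overline{G}$.

\begin{lemma} \label{lem:Cartan}
For $v \notin S_0$ and $\lambda$ as above, the following hold.
\begin{enumerate}
\item On $C_\lambda$ we have $e^{h_v} = \prod_{\alpha,w} q_v^{a_\alpha n_w \deg w}$.
\item We have $\vol C_\lambda = (1+O(q_v^{-1})) \prod_{\alpha,w} q_v^{\kappa_\alpha n_w \deg w}$, uniformly in $\lambda$.
\item The identity is a product of $\nu$ elements of $C_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over the maximal unramified extension $\OO_v^{\mathrm{nr}}$, our torus and Borel subgroup are conjugate to the ones fixed globally. So (W1) holds for them over $\OO_v^{\mathrm{nr}}$, and $\lambda(\varpi_v)$ meets the divisor of a simple root $\beta$ with multiplicity $\langle \beta,\lambda\rangle$. These multiplicities are bi-$\K_v$-invariant, which gives (1).

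Let $Q$ be the parabolic subgroup defined by $\lambda$. The usual formula for the degree of a Hecke operator (see \cite[\S3.2]{Mac71}) reads
$$\vol C_\lambda = q_v^{\langle 2\rho,\lambda\rangle - \dim G/Q}\, \#(G/Q)(\mathbb{F}_{q_v}).$$
Part (2) follows on counting the points of $G/Q$ by Bruhat cells.

The relative Weyl group $W_v$ has order dividing $\nu$ and has representatives in $\K_v$. Thus $(\sigma\lambda)(\varpi_v) \in C_\lambda$ for every $\sigma \in W_v$. The cocharacter $\sum_\sigma \sigma\lambda$ is $W_v$-invariant, hence orthogonal to all the roots, hence zero. So these $|W_v|$ elements have product $1$, and repeating them gives (3).
\end{proof}

\section{Brauer groups} \label{sec:Brauer}

We now show that the adelic zero-locus of $\br$ is a group, and find the volume of its height balls.

\subsection{Local zero-loci}
Let $b \in \br$. As $b$ vanishes over $\overline{k}$, so does its residue along $D_\alpha$. This residue is therefore a character of $\Gal(\overline{k}/k_\alpha)$. As $b$ varies, these characters cut out an abelian extension $E_\alpha/k_\alpha$ of degree $d_\alpha$. Put
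$$\cG_v = \{ g \in G(k_v) : b(g) = 0 \text{ for all } b \in \br\}.$$
Enlarge $S_0$ so that, outside it, every $E_\alpha/k$ is unramified and every $b \in \br$ extends to the model of $G$.

\begin{lemma} \label{lem:Brauer}
For every $v$, the set $\cG_v$ is an open subgroup of $G(k_v)$. If $v \notin S_0$, it contains $\K_v$. If moreover $w \mid v$ is a place of $k_\alpha$ with $\deg w=1$, then $C_{\lambda_w} \subset \cG_v$ if and only if $w$ splits completely in $E_\alpha$.
\end{lemma}
\begin{proof}
By Sansuc \cite[Lem.~6.9]{San81}, evaluation of an algebraic class which vanishes at $1$ is a homomorphism $G(k_v) \to \Br k_v$. It is locally constant \cite[\S8.2]{Poo17}, and for $v \notin S_0$ it kills $\K_v$ because $\Br \OO_v=0$.

For the last claim we work over $k_v = k_{\alpha,w}$. By (W1), the cocharacter $\lambda_w$ extends to a curve $\mathbb{A}^1 \to X$. At the origin this curve meets only the boundary component indexed by $w$, and does so transversally. Let $y$ be a local equation of that component. For $b \in \br$, let $\chi$ be the restriction of $\res_{D_\alpha}(b)$ to $k_{\alpha,w}$. We normalise cyclic algebras so that $(\chi,y)$ has residue $\chi$ along $y=0$.

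By purity \cite[\S6.8]{Poo17}, the class $b-(\chi,y)$ extends over the point $\lambda_w(0)$. If $x$ is the coordinate on $\mathbb{A}^1$, then $y \circ \lambda_w$ is $x$ times a unit at $0$. Hence $\lambda_w^*b - (\chi,x)$ lies in $\Br \mathbb{A}^1_{k_v} = \Br k_v$, and setting $x=1$ shows that it is zero. Therefore $b(\lambda_w(\varpi_v)) = (\chi,\varpi_v)$. As $\chi$ is unramified, this vanishes exactly when $\chi=0$.
\end{proof}

The restricted product $\cG$ of the $\cG_v$ is thus an open subgroup of $G(\Adele_k)$. Since $\Br k$ injects into $\bigoplus_v \Br k_v$, we have
\begin{equation} \label{eqn:Hasse}
G(k)_\br = G(k) \cap \cG.
\end{equation}

\subsection{Volumes}
For $v \notin S_0$, let $\cC_v$ be the set of $\K_v$-double cosets in $\cG_v$ other than $\K_v$, and let $\cC$ be the disjoint union of the $\cC_v$. For $C \in \cC_v$, let $\ell_C>0$ be the value of $h_v$ on $C$, and put
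$$p_C = e^{-\ell_C}\vol C, \qquad p_v = \sum_{C \in \cC_v} p_C.$$
The elements of $\cC$ will play the role of prime powers $q$, with $\ell_C$ and $p_C$ in place of $\log q$ and $1/q$.

For a finite set $S \supset S_0$, we separate the places in $S$ from the others by writing $\cG = \cG_S \times \cG^S$ and $h = h_S + h^S$. Let
$$V_S(t) = \vol\{g \in \cG^S : h^S(g) \leq t\}.$$

We use Delange's Tauberian theorem \cite[Thm.~III]{Del54} in the following form. Suppose that a positive measure on $[0,\infty)$ has Laplace transform $(s-1)^{-\omega}\Phi(s)$ for $\re s>1$, where $\omega>0$, the function $\Phi$ is holomorphic on $\re s \geq 1$, and $\Phi(1)>0$. Then the mass of $[0,t]$ is asymptotic to $\Phi(1)e^t t^{\omega-1}/\Gamma(\omega)$.

\begin{proposition} \label{prop:volume}
We have $p_v \ll q_v^{-1}$. For each fixed $\eta>0$ we have
\begin{equation} \label{eqn:PNT}
\sum_{x < \ell_C \leq x+\eta} p_C \sim \frac{m\eta}{x}, \quad \text{as } x \to \infty.
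\end{equation}
There are constants $c_S>0$, with $c_S = (1+p_v)c_{S \cup \{v\}}$ for $v \notin S$, such that
\begin{equation} \label{eqn:volume}
V_S(t) \sim c_S\, e^t t^{m-1}, \quad \text{as } t \to \infty.
\end{equation}
\end{proposition}
\begin{proof}
Let $P_v(s) = \sum_{C \in \cC_v} e^{-s\ell_C}\vol C$, and suppose that $\re s \geq 1-\delta$. By Lemma~\ref{lem:Cartan} and \eqref{eqn:delta}, the cosets $C_\lambda$ with $\sum n_w \deg w \geq 2$ contribute $O(q_v^{-3/2})$ in total. The cosets $C_{\lambda_w}$ with $\alpha \notin \A(L)$ contribute $O(q_v^{-1-\delta})$. The remaining ones are described by Lemma~\ref{lem:Brauer}. If $N_\alpha(v)$ denotes the number of places of $E_\alpha$ of degree one over $v$, we obtain
$$P_v(s) = \sum_{\alpha \in \A(L)} \frac{N_\alpha(v)}{d_\alpha}\, q_v^{-1-a_\alpha(s-1)} + O(q_v^{-1-\delta}).$$
In particular $P_v(s) \ll q_v^{-3/4}$ and $p_v = P_v(1) \ll q_v^{-1}$. It also follows that $P(s) = \sum_{v \notin S_0} P_v(s)$ converges for $\re s>1$, where it differs from
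$$\sum_{\alpha \in \A(L)} \frac{1}{d_\alpha} \log \zeta_{E_\alpha}\big(1+a_\alpha(s-1)\big)$$
by a function holomorphic on $\re s > 1-\delta$. On $\re s \geq 1$, a Dedekind zeta function has no zeros and only the simple pole at $1$. So $P(s) + m\log(s-1)$ is holomorphic on $\re s \geq 1$.

We apply Delange's theorem twice. Applied to $-P'(s)$, it gives
$$\sum_{\ell_C \leq x} \ell_C e^{\ell_C} p_C \sim m e^x,$$
and \eqref{eqn:PNT} follows by partial summation. Next, the product $\prod_v (1+P_v)e^{-P_v}$ converges absolutely and uniformly on $\re s \geq 1-\delta$. Hence
$$\int_{\cG^S} e^{-s h^S(g)} \dd g = \prod_{v \notin S} (1+P_v(s)) = (s-1)^{-m}\Phi_S(s),$$
with $\Phi_S$ holomorphic on $\re s \geq 1$ and $\Phi_S(1)>0$. This gives \eqref{eqn:volume} with $c_S = \Phi_S(1)/\Gamma(m)$, and the relation between the constants.
\end{proof}

\section{Multiplicative functions} \label{sec:mean}

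In this section we prove a mean value theorem on $\cG^S$. Its only input is Proposition~\ref{prop:volume}.

\subsection{Set-up}
Fix a finite set $S \supset S_0$. All places and double cosets in this section lie outside $S$. This does not affect \eqref{eqn:PNT}, since $P_v(1-\delta)<\infty$ shows that any one place contributes $O(e^{-\delta x})$ to it. For $t \geq 0$, write $\bP_t$ and $\bE_t$ for probability and expectation with respect to normalised Haar measure on $\{g \in \cG^S: h^S(g) \leq t\}$.

Define a probability measure $\mu_v$ on $\{\K_v\} \cup \cC_v$ by
$$\mu_v(\K_v) = \frac{1}{1+p_v}, \qquad \mu_v(C) = \frac{p_C}{1+p_v} \asymp p_C.$$
Let $\Sigma$ be a finite set of places and choose a double coset $C_v \subset \cG_v$ for each $v \in \Sigma$. With the convention $\ell_{\K_v}=0$, Proposition~\ref{prop:volume} gives
\begin{equation} \label{eqn:independence}
\bP_t(g_v \in C_v \text{ for } v \in \Sigma)
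= \frac{V_{S \cup \Sigma}(t - \sum_v \ell_{C_v})}{V_S(t)} \prod_{v \in \Sigma} \vol C_v
\longrightarrow \prod_{v \in \Sigma} \mu_v(C_v).
\end{equation}
These limits add up to $1$. So the joint law of the double cosets at $\Sigma$ converges to $\mu_\Sigma = \prod_{v \in \Sigma}\mu_v$ in total variation.

\subsection{The mean value theorem}
Consider the compact set
$$Z = \{ z \in \CC : |z| \leq 1 \text{ and } |1-z^\nu| \leq \nu^2(1-|z|)\}.$$
Given numbers $z_C \in Z$, let $f_v$ be the function on $\cG_v$ equal to $1$ on $\K_v$ and to $z_C$ on each $C \in \cC_v$. Put $f(g) = \prod_{v \notin S} f_v(g_v)$ and $M(t) = \bE_t f$.

\begin{theorem} \label{thm:mean}
If
\begin{equation} \label{eqn:close}
\sum_C p_C|1-z_C| < \infty,
\end{equation}
then $M(t)$ tends to the absolutely convergent product $\prod_{v \notin S} \mu_v(f_v)$ as $t \to \infty$. Otherwise $M(t)$ tends to $0$.
\end{theorem}

Some restriction on the $z_C$ is needed: for $z_C = e^{i\tau\ell_C}$ with $\tau \neq 0$, the mean $M(t) \sim e^{i\tau t}/(1+i\tau)$ has no limit.

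\begin{proof}
\textbf{Step 1: The convergent case.}
Assume \eqref{eqn:close}. The product converges absolutely, since $|1-\mu_v(f_v)| \leq \sum_{C \in \cC_v} p_C|1-z_C|$. The event $g_v \in C$ is empty unless $\ell_C \leq t$, and then, for $t \geq 1$,
$$\bP_t(g_v \in C) \leq \frac{V_S(t-\ell_C)}{V_S(t)} \vol C \ll p_C \left(\frac{1+t-\ell_C}{t}\right)^{m-1}.$$
Let $0<\eta<1/2$ and let $t$ be large. If $\ell_C \leq (1-\eta)t$, the right side is $O(p_C/\eta)$. By \eqref{eqn:PNT} on unit intervals, its sum over $(1-\eta)t < \ell_C \leq t$ is
$$\ll t^{-m}\sum_{0 \leq j \leq \eta t}(1+j)^{m-1} \ll \eta^m.$$
For any finite $\Sigma$ we therefore have
$$\Big|M(t) - \bE_t \prod_{v \in \Sigma} f_v\Big| \leq \sum_{v \notin \Sigma} \bE_t|1-f_v|
\ll \frac{1}{\eta}\sum_{v \notin \Sigma}\sum_{C \in \cC_v} p_C|1-z_C| + \eta^m.$$
Let $t \to \infty$ using \eqref{eqn:independence}, then enlarge $\Sigma$, and finally let $\eta \to 0$. This proves the first assertion.

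\smallskip
\textbf{Step 2: A limit function.}
It remains to deduce \eqref{eqn:close} from the assumption that $M(t_j)$ has a non-zero limit along some sequence $t_j \to \infty$.

As $|f| \leq 1$, conditioning on an event of probability $1-\theta$ changes the mean of $f$ by at most $2\theta$. Hence \eqref{eqn:volume} gives $|M(t+y)-M(t)| \leq 2y+o(1)$, uniformly for bounded $y \geq 0$. By a diagonal argument, we may pass to a subsequence such that
$$M(t_j+u) \to F(u) \quad \text{for all } u \in \RR,$$
where $F$ is Lipschitz, $|F| \leq 1$ and $F(0) \neq 0$.

By \eqref{eqn:independence} we have $|F(0)| \leq \prod_{v \in \Sigma}\mu_v(|f_v|)$ for every finite $\Sigma$. This forces $\sum_C p_C(1-|z_C|)$ to converge. Since $z_C \in Z$, we obtain
\begin{equation} \label{eqn:roots}
\sum_C p_C|1-z_C^\nu| < \infty.
\end{equation}

\smallskip
\textbf{Step 3: Bessel's inequality.}
We claim that
\begin{equation} \label{eqn:Bessel}
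\sum_C p_C\,|F(u) - z_C F(u-\ell_C)|^2 < \infty \quad \text{for all } u \in \RR.
\end{equation}
Let $\varphi_t$ be the conditional expectation of $f$ under $\bP_t$, given the double cosets at a finite set $\Sigma$. We take it to be zero on null events, so that $|\varphi_t| \leq 1$. In $L^2(\mu_\Sigma)$, functions of mean zero which depend on different coordinates are orthogonal. Bessel's inequality thus bounds the conditional means of $\varphi_t$ by
$$\sum_{v \in \Sigma}\sum_{C \in \cC_v} \mu_v(C)\, \big|\mu_\Sigma(\varphi_t \mid C) - \mu_\Sigma(\varphi_t)\big|^2 \leq 1.$$
Fix $C \in \cC_v$. By convergence in total variation, we have $\mu_\Sigma(\varphi_t) = M(t)+o(1)$, and $\mu_\Sigma(\varphi_t \mid C)$ differs by $o(1)$ from
$$\bE_t(f \mid g_v \in C) = z_C\, \bE_{t-\ell_C}(f \mid g_v \in \K_v) = z_C M(t-\ell_C) + O(p_v) + o(1).$$
Here the first equality is multiplicativity, and the second is the remark on conditioning in Step 2. Put $t = t_j+u$, apply Fatou's lemma, and then enlarge $\Sigma$. The error terms contribute $O(\sum_v p_v^3)$, which is finite. This proves \eqref{eqn:Bessel}.

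\smallskip
\textbf{Step 4: The limit function is constant.}
We have
$$|F(u)^\nu - F(u-\ell_C)^\nu| \leq \nu|F(u) - z_CF(u-\ell_C)| + |1-z_C^\nu|.$$
So \eqref{eqn:roots} and \eqref{eqn:Bessel} imply that
\begin{equation} \label{eqn:powers}
\sum_C p_C\,|F(u)^\nu - F(u-\ell_C)^\nu|^2 < \infty.
\end{equation}
On the other hand, let $\Psi$ be bounded and Lipschitz on $\RR$, and fix $u$. Applying \eqref{eqn:PNT} on consecutive intervals of length $\eta$, and then letting $\eta \to 0$, gives
$$\sum_{\ell_C \leq x} p_C \Psi(\ell_C-u) = m\int_1^x \Psi(y)\frac{\mathrm{d}y}{y} + o(\log x).$$
Take $\Psi=1$ and $\Psi(y) = F(-y)^\nu$. Together with \eqref{eqn:powers} and the Cauchy--Schwarz inequality, this yields
$$F(u)^\nu = \lim_{x \to \infty} \frac{1}{\log x}\int_1^x F(-y)^\nu \frac{\mathrm{d}y}{y}.$$
The right side does not depend on $u$. Being continuous, $F$ is therefore a non-zero constant.

Now \eqref{eqn:Bessel} says that $\sum_C p_C|1-z_C|^2<\infty$. On the unit disc we have
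$$\nu(1-z) = 1-z^\nu + O(|1-z|^2),$$
so \eqref{eqn:close} follows from \eqref{eqn:roots}.
\end{proof}

\section{Zero-loci of Brauer group elements} \label{sec:main}

We now turn Theorem~\ref{thm:mean} into a statement about operators, and use it to count.

\subsection{Hecke operators}
The subgroup $G(k) \subset G(\Adele_k)$ is discrete and has finite covolume \cite[Thm.~5.5]{PR94}. Let $\pi$ be the unitary representation of $G(\Adele_k)$ on $L^2(G(k)\backslash G(\Adele_k))$ by right translation. Let $\cH$ be the subspace fixed by $\K = \prod_{v \notin S_0}\K_v$. It contains the constant function $\mathbf{1}$. For $C \in \cC$, define an operator on $\cH$ by
$$\sT_C = \frac{1}{\vol C}\int_C \pi(g) \dd g.$$
The adjoint of $\sT_C$ is $\sT_{C^{-1}}$, and spherical Hecke algebras are commutative \cite[\S4]{Car79}. Hence the $\sT_C$ are commuting normal operators. We need just one fact about their spectra.

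\begin{lemma} \label{lem:spectrum}
The spectrum of $\sT_C$ is contained in $Z$.
\end{lemma}
\begin{proof}
The spectrum lies in the closure of the numerical range. So it suffices to show that $z = \langle \sT_C\xi,\xi\rangle$ lies in $Z$ for every unit vector $\xi \in \cH$. The function $\psi(g) = \langle\pi(g)\xi,\xi\rangle$ is bi-$\K$-invariant, so it equals $z$ on $C$.

Let $\theta(g) = (1-|\psi(g)|^2)^{1/2} = \theta(g^{-1})$ be the distance from $\pi(g)\xi$ to the line $\CC\xi$. Splitting $\pi(g')\xi$ into its components along and orthogonal to $\xi$ gives the classical inequalities
$$\theta(gg') \leq \theta(g)+\theta(g'), \qquad |\psi(gg') - \psi(g)\psi(g')| \leq \theta(g)\theta(g').$$
By induction on $j$, any $g_1,\dots,g_j \in C$ satisfy
$$|\psi(g_1\cdots g_j) - z^j| \leq \binom{j}{2}(1-|z|^2).$$
By Lemma~\ref{lem:Cartan}(3) we may take $j=\nu$ and $g_1\cdots g_\nu = 1$. This gives $|1-z^\nu| \leq \nu^2(1-|z|)$.
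\end{proof}

For a finite set $S \supset S_0$ and $t \geq 0$, let $A_S(t)$ be the operator on $\cH$ obtained by averaging $\pi(g)$ over $\{g \in \cG^S : h^S(g) \leq t\}$. Put $A_S(t)=0$ for $t<0$.

\begin{proposition} \label{prop:ergodic}
As $t \to \infty$, the operators $A_S(t)$ converge strongly to an operator $A_S$. As $S$ runs through an increasing sequence exhausting the places of $k$, the $A_S$ converge strongly to an orthogonal projection $\Pi$ with $\Pi\mathbf{1} = \mathbf{1}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:spectrum} and the spectral theorem, the countable family $(\sT_C)$ has a joint spectral measure on $Z^{\cC}$. In the associated functional calculus, bounded pointwise convergence of functions implies strong convergence of operators.

The height ball is a finite union of products of double cosets. So $A_S(t)$ corresponds to the mean $M(t)$ of \S\ref{sec:mean}, viewed as a polynomial in $(z_C)$, and this is bounded by $1$. By Theorem~\ref{thm:mean} it converges pointwise. The limit is $\prod_{v \notin S}\mu_v(f_v)$ on the Borel set where \eqref{eqn:close} holds, and $0$ elsewhere. That set does not depend on $S$, and the tails of the product tend to $1$ on it. Thus $A_S$ tends to the spectral projection $\Pi$ of that set. Every $A_S(t)$ with $t \geq 0$ fixes $\mathbf{1}$, hence so does $\Pi$.
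\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put
$$\Omega_t = \{g \in \cG : h(g) \leq t\}, \qquad R(t) = \#(G(k) \cap \Omega_t).$$
By \eqref{eqn:Hasse} we have $N(G,H,\br,B) = R(a(L)\log B)$. In view of \eqref{eqn:m}, we must show that $R(t)/(e^tt^{m-1})$ has a finite positive limit.

\smallskip
\textbf{Step 1: Smoothing.}
Let $\varepsilon>0$. By Lemma~\ref{lem:heights}(2), there is a compact neighbourhood $U = U_0 \times \K$ of $1$ in $\cG$ such that $|h(x^{-1}gy)-h(g)| \leq \varepsilon$ for all $x,y \in U$ and $g \in G(\Adele_k)$. The function
$$\phi(x) = \frac{\#\{\gamma \in G(k) : \gamma x \in U\}}{\vol U}$$
is non-negative and bounded. It lies in $\cH$, and $\langle\phi,\mathbf{1}\rangle=1$. Unfolding gives
$$J(t) := \int_{\Omega_t}\langle\pi(g)\phi,\phi\rangle \dd g
= \frac{1}{(\vol U)^2}\int_U\int_U \#\{\gamma \in G(k) : x^{-1}\gamma y \in \Omega_t\} \dd x \dd y.$$
As $\cG$ is a group containing $U$, it follows that
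\begin{equation} \label{eqn:sandwich}
J(t-\varepsilon) \leq R(t) \leq J(t+\varepsilon).
\end{equation}

\smallskip
\textbf{Step 2: Convergence.}
For any finite $S \supset S_0$, integrating first over $\cG^S$ gives
$$J(t) = \int_{\cG_S} V_S(t-h_S(g))\, \big\langle \pi(g)A_S(t-h_S(g))\phi,\phi\big\rangle \dd g.$$
By \eqref{eqn:volume}, for $t \geq 1$ and $u \in \RR$ we have
$$V_S(t-u) \ll e^{t-u}(1+|t-u|)^{m-1} \ll e^tt^{m-1}\cdot e^{-u}(1+|u|)^{|m-1|}.$$
The function $e^{-h_S}(1+|h_S|)^{|m-1|}$ is integrable on $\cG_S$ by Lemma~\ref{lem:heights}(1). Dominated convergence and Proposition~\ref{prop:ergodic} therefore yield
\begin{equation} \label{eqn:limit}
c_U := \lim_{t \to \infty}\frac{J(t)}{e^tt^{m-1}} = c_S\int_{\cG_S} e^{-h_S(g)}\langle\pi(g)A_S\phi,\phi\rangle \dd g < \infty.
\end{equation}

\smallskip
\textbf{Step 3: Positivity.}
We are free to choose $S$ in \eqref{eqn:limit}. Since $\langle\Pi\phi,\mathbf{1}\rangle = \langle\phi,\Pi\mathbf{1}\rangle = 1$, we have $\Pi\phi \neq 0$. As $S$ increases,
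$$\langle A_S\phi,\phi\rangle \to \|\Pi\phi\|^2 > 0.$$
So for some $S$ the integrand in \eqref{eqn:limit} is positive at $g=1$. It is continuous, and it is non-negative everywhere because $A_S\phi$ is a limit of non-negative functions. Hence $c_U>0$.

\smallskip
By \eqref{eqn:sandwich}, the lower and upper limits of $R(t)/(e^tt^{m-1})$ both lie in the interval $[e^{-\varepsilon}c_U, e^{\varepsilon}c_U]$. They are thus finite and positive, and their ratio is at most $e^{2\varepsilon}$. Since they do not depend on $\varepsilon$, they are equal. \qed

\end{document}
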